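\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem,fullpage,hyperref}
\setlist[enumerate,1]{label={(\alph*)}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Hh}{\widehat{H}}
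\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\Ot}{\widetilde{\Omega}}
\newcommand{\ogw}{\overline{\mathrm{OGW}}}

\begin{document}

\title{Open WDVV for arbitrary bounding pairs, and its solution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We strengthen the open WDVV theorem of Solomon and Tukachinsky for a Lagrangian submanifold $L\subset X$. We show that first order deformations of an arbitrary bounding pair can be multiplied, and that the derivative of the tensor potential takes this product to composition. This gives open WDVV and an associative relative quantum cohomology without a Frobenius subalgebra, a linear family of bounding chains, or a smooth parameter space. As a consequence, when $H^*(X)$ is generated by degree two classes vanishing on $L$, a bounding chain for one bulk deformation yields bounding chains for all of them. We then solve open WDVV in terms of closed ancestor invariants, under a non-vanishing condition that cannot be omitted. For $(\CP^n,\RP^n)$ with $n\ge3$ odd, the invariants with only boundary constraints are the coefficients of the inverse of an explicit hypergeometric series, and we determine exactly which of them vanish. For $n=3$ this is a closed formula for Welschinger's counts of real rational curves through real points.
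\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $(X,\omega)$ be a closed symplectic manifold of dimension $2n$, and let $L\subset X$ be a closed, connected, relatively spin Lagrangian submanifold. Counts of holomorphic disks on $L$ can be made invariant with the help of a bounding chain~\cite{FOOO,ST2}. Solomon and Tukachinsky proved that the generating function of these counts satisfies the open WDVV equations, and that the associated relative quantum product is associative~\cite[Theorems 3 and 7]{ST3}. Both results have two hypotheses.
\begin{enumerate}[label=(A.\arabic*)]
\item\label{A1} The bulk classes range over a linear subspace $U\subset H^*(X;\R)$ that spans a Frobenius subalgebra of big quantum cohomology.
\item\label{A2} There is a family of bounding chains over the whole space $W$ of relative lifts of classes in $U$, and its integral over $L$ does not depend on the bulk class.
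\end{enumerate}
Hirschi and Hugtenburg~\cite{HH} have since removed the regularity assumptions on moduli spaces, and Kosloff~\cite{Kos} has allowed non-commutative coefficients. These works also start from a family of bounding chains over a linear space of bulk classes. Such families are constructed in~\cite{ST2} under restrictions on the cohomology of $L$. The equations have been applied as recursions~\cite{ST3,Chiang,BT,Kos}.

Our first result removes \ref{A1} and~\ref{A2}. We take a single bounding pair, over an arbitrary complete coefficient ring, and define a product on its first order deformations. These deformations need not integrate to a family. Theorem~\ref{thm:main} says that the derivative of the tensor potential of~\cite{ST3} is multiplicative for this product. Open WDVV follows, as does an associative relative quantum cohomology for every bounding pair (Theorem~\ref{thm:alg}).

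The product also constructs bounding chains. Divisor classes vanishing on $L$ give deformations, so their products do too, and the resulting vector fields can be integrated. For $X$ with cohomology generated in degree two, Theorem~\ref{thm:exist} characterizes the Lagrangians that admit a bounding chain for every bulk deformation. It places no condition on the higher cohomology of $L$.

Finally, we replace recursion by a formula. Theorem~\ref{thm:solve} expresses the superpotential through closed invariants and the open invariants with at most one interior constraint. Unlike the reconstruction theorems of Blumberg and Tukachinsky~\cite{BT}, it does not need $H^2(X)$ to generate $H^*(X)$, though it does need a non-vanishing condition. Theorem~\ref{thm:cpn} finds the initial data for $(\CP^n,\RP^n)$ in closed form. We have not found this formula in the literature, even for $n=3$.

Several ideas below come from earlier work. The geodesic operators and their structure equations are from~\cite{ST3}, and the commutation relation in Theorem~\ref{thm:main} is proved by the argument of~\cite[Theorem 5]{ST3}. What we add there is the product and its multiplicativity. These refine, at chain level, the multiplicativity of the closed-open and Kodaira--Spencer maps~\cite{FOOO2}; see also the character constructed in~\cite{Kos}. Products on tangent spaces of deformation problems appear in~\cite{Mer}. Theorem~\ref{thm:exist} is modeled on the reconstruction and unfolding theorems of~\cite{KM,HM}. The linearization behind Theorem~\ref{thm:solve} reflects a known relation between open WDVV and Dubrovin's superpotentials, which are inverses of periods~\cite{Dub,Alc,Alm,AL}. Hypergeometric series with half-integer exponents appear in the disk counts of the quintic~\cite{PSW}.

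\subsection{Background}

\subsubsection{Notation}
We keep the conventions of~\cite{ST3}, whose statements we cite by their numbers in the version of August 2022. Disk degrees lie in $\Pi=H_2(X,L;\Z)/S_L$, where $S_L$ is a subgroup on which area and Maslov index vanish. The Novikov ring $\Lambda$ consists of series in monomials $T^\beta$ with $\beta\in\Pi$ and $\omega(\beta)\ge0$. It is graded by Maslov index and filtered by area. Write $i:L\to X$ for the inclusion and
\[
\nu=(-1)^n,\qquad \langle\alpha,\alpha'\rangle=(-1)^{|\alpha'|}\int_L\alpha\wedge\alpha'.
\]
Let $\Hh^*(X,L)$ be the cohomology of the forms on $X$ with zero integral over $L$.

\subsubsection{Coefficient rings}
A \textbf{coefficient ring} is a graded commutative filtered $\Lambda$-algebra $R$ that is complete and separated for a multiplicative filtration by homogeneous ideals $F^rR$, $r\geq 0$. Put $F^+=\bigcup_{r>0}F^r$. Examples are power series rings over $\Lambda$, with each variable in $F^1$, and their quotients by closed homogeneous ideals. So singular and non-reduced parameter spaces are allowed. Forms with coefficients in $R$ are defined by the completed tensor product.

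We display formulas for inputs from $X$ of even total degree. An odd input becomes even upon multiplication by a new odd variable. Since $R$ is arbitrary, this gives the general case with the Koszul signs.

\subsubsection{Operations}
Disks with $k$ boundary inputs and $l$ interior inputs define operations $\q_{k,l}$ with values in $A^*(L;R)$. Disks without boundary marked points define scalar operations $\q_{-1,l}$, and spheres define operations $\q_{\emptyset,l}$ with values in $A^*(X;R)$. See~\cite{ST1} and~\cite[Section 2.3]{ST3}.

A \textbf{bulk parameter} is a closed form $\gamma\in F^+A^*(X;R)$ of degree $2$. Given also $b\in F^+A^*(L;R)$ of degree $1$, a superscript $\gamma,b$ denotes the operation deformed by inserting any number of copies of $\gamma$ and $b$, as in~\cite[Section 3.4]{ST3}. Abbreviate
\[
\m=\q^{\gamma,b}_{1,0},\qquad \oo=\q^{\gamma,b}_{0,1},\qquad \sK=\q^{\gamma,b}_{-1,2},\qquad \eta\star\theta=\q^\gamma_{\emptyset,2}(\eta,\theta).
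\]
Thus $\star$ induces the big quantum product at $\gamma$.

\subsubsection{Bounding pairs and their tangent vectors}
We call $(\gamma,b)$ a \textbf{bounding pair}, and $b$ a \textbf{bounding chain} for $\gamma$, if
\begin{equation}\label{eq:MC}
\q^{\gamma,b}_{0,0}=\sum_{k,l\ge0}\frac1{l!}\q_{k,l}(b^{\otimes k};\gamma^{\otimes l})=c\cdot1
\end{equation}
for some $c\in R$. A family of bounding chains is \textbf{point-like} if it has a single boundary parameter $s$ and $\int_Lb=s$.

\begin{dfn}
A \textbf{tangent vector} to a bounding pair is a triple $\xi=(\eta,\alpha,a)$ in $A^*(X;R)\oplus A^*(L;R)\oplus R$ such that $|\eta|=|\alpha|+1=|a|$, $d\eta=0$, and
\begin{equation}\label{eq:tan}
\oo(\eta)+\m(\alpha)+a\cdot1=0.
\end{equation}
\end{dfn}
Equivalently, $(\gamma+\tau\eta,b+\tau\alpha)$ is a bounding pair over $R[\tau]/(\tau^2)$ with constant $c-\tau a$. For example, a continuous $\Lambda$-linear derivation $\partial_u$ of $R$ gives the tangent vector $\xi_u=(\partial_u\gamma,\partial_ub,-\partial_uc)$.

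\subsubsection{The tensor potential}
Let $C=A^*(X;R)\oplus R[-n-1]$ be the cone complex, with differential
\[
d_C(\theta,r)=\Big(d\theta,\ (-1)^{n+|\theta|}\int_L\theta\Big).
\]
Its cohomology is $\Hh^*(X,L)\otimes R$. Let $\pi:H^*(C)\to H^*(X;R)$ be the projection. The tensor potential of~\cite{ST3} is the chain map
\[
\cN^{\gamma,b}(\theta,r)=\big(\q^\gamma_{\emptyset,1}(\theta),\ -\nu\q^{\gamma,b}_{-1,1}(\theta)-cr\big).
\]
For a tangent vector $\xi$, let $\sN_\xi:C\to C$ be the coefficient of $\tau$ in $\cN^{\gamma+\tau\eta,b+\tau\alpha}$. It is a chain map. By cyclic symmetry,
\begin{equation}\label{eq:N}
\sN_\xi(\theta,r)=\big(\eta\star\theta,\ ar-\nu\sH_\xi(\theta)\big),\qquad
\sH_\xi(\theta)=\sK(\theta,\eta)+\langle\oo(\theta),\alpha\rangle.
\end{equation}

\subsection{Results}

\subsubsection{Open WDVV}
\begin{thm}\label{thm:main}
Let $(\gamma,b)$ be any bounding pair over any coefficient ring. Formula~\eqref{eq:prod} below defines an $R$-bilinear product on its tangent vectors, of the form
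\[
(\eta,\alpha,a)*(\eta',\alpha',a')=(\eta\star\eta',\ \alpha'',\ aa').
\]
For all tangent vectors $\xi,\xi'$, we have
\begin{equation}\label{eq:main}
\sN_\xi\sN_{\xi'}=\sN_{\xi*\xi'}=\sN_{\xi'}\sN_\xi\qquad\text{on }H^*(C).
\end{equation}
\end{thm}

To write~\eqref{eq:main} as a scalar equation, suppose $[L]=0\in H_n(X;\R)$. Then $\pi$ is onto, and its kernel is a copy of $R$. Choose a projection $P:H^*(C)\to R$ onto this kernel as in~\cite[Section 4.4]{ST3}. For $w\in H^*(X;R)$, let $\hat w$ be its lift to $\ker P$, and put $\Omega_\xi(w)=P\sN_\xi\hat w$.

\begin{cor}\label{cor:scalar}
For all tangent vectors $\xi,\xi'$ and all $w\in H^*(X;R)$,
\[
\Omega_\xi(\eta'\star w)+a\,\Omega_{\xi'}(w)=\Omega_{\xi*\xi'}(w)=\Omega_{\xi'}(\eta\star w)+a'\,\Omega_\xi(w).
\]
\end{cor}

Under \ref{A1} and~\ref{A2}, and for constant $w\in U$, the quantity $\Omega_{\xi_u}(w)$ is the second derivative $\partial_u\partial_w\Ob$ of the enhanced superpotential~\cite[Lemma 4.9]{ST3}. Equality of the outer terms is then the open WDVV equation of~\cite[Theorem 3]{ST3}. The case $[L]\ne0$ is recovered as well; see Remark~\ref{rem:fine}.

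\subsubsection{Relative quantum cohomology}
Define the module of unobstructed classes
\[
QH^{\gamma,b}(X,L)=\{\phi(\xi)\mid\xi\text{ a tangent vector}\}\subset H^*(C),\qquad
\phi(\xi)=\Big[\Big(\eta,-\nu\int_L\alpha\Big)\Big].
\]

\begin{thm}\label{thm:alg}
For every bounding pair, the rule $\phi(\xi)\cdot\phi(\xi')=\phi(\xi*\xi')$ makes $QH^{\gamma,b}(X,L)$ a graded commutative, associative, unital $R$-algebra. It depends only on the gauge equivalence class of $(\gamma,b)$. The map $\pi$ is a homomorphism from it to $(H^*(X;R),\star)$.
\end{thm}

In particular, the bulk directions that are unobstructed to first order always form a subalgebra of quantum cohomology. Under \ref{A1} and~\ref{A2}, with the boundary parameters set to zero, the classes $\phi(\xi_u)$ for $u\in W$ span the algebra of~\cite[Theorem 7]{ST3}. We do not prove that $*$ is associative on the tangent vectors themselves, even up to homotopy. That appears to require operations beyond those constructed in~\cite{ST3}.

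\subsubsection{Existence of bounding chains}
\begin{thm}\label{thm:exist}
Take $S_L=0$, and suppose that the ring $H^*(X;\R)$ is generated by $H^2(X;\R)$. The following are equivalent.
\begin{enumerate}
\item\label{it:one} The restriction $H^2(X;\R)\to H^2(L;\R)$ vanishes, and some bulk parameter over $\Lambda$ has a bounding chain.
\item\label{it:all} Every bulk parameter over every coefficient ring has a bounding chain.
\end{enumerate}
When they hold, every point-like bounding chain for $\gamma=0$ extends to a point-like bounding pair over all of $W=\Hh^*(X,L)$. If there is such a bounding chain, then \ref{A1} and~\ref{A2} hold with $U=H^*(X;\R)$.
\end{thm}

For $X=\CP^n$ the restriction always vanishes, so bulk deformations neither create nor remove obstructions. If $L$ is also monotone, then $\q_{0,0}$ is a constant for degree reasons, and~\ref{it:one} holds with $\gamma=b=0$. An example is the homogeneous Lagrangian $PSU(p)\subset\CP^{p^2-1}$, which is not a real cohomology sphere for $p\ge3$.

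\subsubsection{Solution of open WDVV}\label{sssec:solve}
Now assume \ref{A1} and~\ref{A2}, with $n$ odd, $[L]=0$, $b$ point-like, and $U$ concentrated in even degrees. Identify $U$ with $W\cap\ker P$, write $t=\sum t_j\Delta_j$ for its general point, and let $\Omega(s,t)\in\Lambda[[s,t]]$ be the restriction of $\Ob$. This restriction determines $\Ob$ by wall-crossing~\cite[Theorem 6]{ST3}. With subscripts denoting derivatives, the second equation of~\cite[Corollary 1.6]{ST3} reads
\begin{equation}\label{eq:wdvv}
\Omega_{ss}\Omega_{vw}=\Omega_{sv}\Omega_{sw}+\Omega_{s,v\star w},\qquad v,w\in U.
\end{equation}
Define $f,\kappa\in\Lambda[[s]]$, $\mathbf g\in U\otimes\Lambda[[s]]$, and an operator $\cD$ by
\[
f=\Omega(s,0),\qquad \kappa=\partial_s^2f,\qquad \int_X\mathbf g\cup v=\Omega_v(s,0),\qquad \cD=\kappa^{-1}\partial_s.
\]
For $l\ge2$, let
\[
\langle v_1,\ldots,v_l,\bar\psi^kv\rangle_X=\sum_{A\in H_2(X;\Z)}(-1)^{w_{\mathfrak s}(A)}T^{\varpi(A)}\int_{\overline{\mathcal M}_{0,l+1}}\psi_{l+1}^k\,I_{0,l+1,A}(v_1,\ldots,v_l,v)
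\]
be the closed ancestor invariants. Here $I_{0,l+1,A}$ is the Gromov--Witten class of~\cite{KM}, the class $w_{\mathfrak s}$ comes from the relative spin structure, and $\varpi(A)$ is the image of $A$ in $\Pi$.

\begin{thm}\label{thm:solve}
Suppose $\kappa$ is not a zero divisor. Put
\begin{equation}\label{eq:E}
E=\int_X\mathbf g\cup t+\sum_{l\ge2}\sum_{k=0}^{l-2}\frac1{l!}\big\langle t^{\otimes l},\bar\psi^k\,\cD^{k+1}\mathbf g\big\rangle_X.
\end{equation}
Then
\begin{equation}\label{eq:sol}
\Omega=f+E+\sum_{m\ge2}\frac1{m!}\,\partial_s^{m-2}\left(\frac{(\partial_sE)^m}{\kappa^{m-1}}\right).
\end{equation}
\end{thm}

If $\Pi$ is torsion free, the hypothesis says that some invariant with at least two boundary constraints and no interior constraints is non-zero. Without it, open WDVV need not determine $\Omega$ from $f$ and $\mathbf g$; see Remark~\ref{rem:sharp}.

\subsubsection{Special case: projective space}
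Let $(X,L)=(\CP^n,\RP^n)$ with $n\ge3$ odd. Let $\Gamma_j$ be the class of the $j$-th power of the Fubini--Study form, and make the choices of~\cite[Section 1.3.10]{ST3}, for which $\ogw_{1,2}=2$. The constraints of an invariant determine its degree, so we write $\ogw_k=\sum_\beta\ogw_{\beta,k}$. Put $N=n+1$, $\varepsilon=(-1)^{N/2}$, and
\[
\sigma_j(x)=\sum_{d\ge0}\varepsilon^d\,\big((2d-1)!!\big)^N(2d+1)^j\,\frac{x^{Nd+j+1}}{(Nd+j+1)!},
\]
where $(-1)!!=1$.

\begin{thm}\label{thm:cpn}
Let $x(s)$ be the compositional inverse of $\sigma_0$. Then
\[
\sum_{k\ge0}\ogw_{k+1}\frac{s^k}{k!}=2x(s),\qquad
\sum_{k\ge0}\ogw_k(\Gamma_j)\frac{s^k}{k!}=(-1)^{j+1}\sigma_j(x(s))-\varepsilon\delta_{jn}
\]
for $0\le j\le n$. The remaining invariants are given by~\eqref{eq:sol} and wall-crossing.
\end{thm}

\begin{cor}\label{cor:cpn}
The invariant $\ogw_{\beta,k}$ with no interior constraints is non-zero if and only if $(\beta,k)=((n-1)d+1,Nd+2)$ for some $d\ge0$. In that case it is an integer congruent to $2$ modulo $4$, and for $d\geq 1$ it equals
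\begin{equation}\label{eq:closed}
2\varepsilon^d\sum_{m=1}^d(-1)^m\frac{(Nd+m)!}{m!}\sum_{\substack{d_1+\cdots+d_m=d\\ d_1,\ldots,d_m\ge1}}\ \prod_{p=1}^m\frac{((2d_p-1)!!)^N}{(Nd_p+1)!}.
\end{equation}
\end{cor}

For $d=2$, formula~\eqref{eq:closed} is $2\binom{2n+3}{n+1}-2\cdot3^{n+1}$. For $n=3,5,7,9,15$ this gives $90$, $1974$, $35498$, $587334$, $2247512778$, as in~\cite[Table 1]{ST3}. For $n=3$, the inverse of
\[
x+\frac{x^5}{5!}+3^4\,\frac{x^9}{9!}+(3\cdot5)^4\,\frac{x^{13}}{13!}+(3\cdot5\cdot7)^4\,\frac{x^{17}}{17!}+\cdots
\]
is the exponential generating function of $1,-1,45,-14589,17756793,\ldots$ By~\cite[Theorem~5]{ST2}, these are up to sign the invariants of Welschinger~\cite{Wel} in odd degrees, which were computed recursively in~\cite{BM,BG}. Corollary~\ref{cor:cpn} also evaluates the symplectic side of the mirror conjecture of Sela and Solomon~\cite{SS} for projective spaces.

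\subsubsection{Regularity assumptions}
We work under the regularity assumptions of~\cite[Section 1.3.12]{ST3}, which hold for the homogeneous examples above. Our arguments are algebraic, and they apply to any system of operations with the properties quoted from~\cite{ST1,ST3}. Virtual versions of the operations are constructed in~\cite{HH}.

\section{Background}

The identities in this section are proved in~\cite{ST1,ST3} over particular coefficient rings. They are multilinear, so they hold over every coefficient ring. The same is true of their formal consequence~\cite[Theorem 4]{ST3}: the tensor potential is a chain map, and gauge equivalent bounding pairs have chain homotopic tensor potentials. Fix a bounding pair $(\gamma,b)$.

\subsection{Properties of the operations}
The next lemma collects the deformed forms of properties proved in~\cite[Sections 2--3]{ST1} and recalled in part in~\cite[Section 2.3]{ST3}.

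\begin{lm}\label{lm:basic}\leavevmode
\begin{enumerate}
\item\label{it:sym} The operations $\star$ and $\sK$ are symmetric. The product $\star$ preserves closed forms, has unit $1$, and is the wedge product modulo $F^+$.
\item\label{it:unit} We have $\oo(1)=-1$, $\sK(1,\theta)=0$, $\int_L\oo(\theta)=-\int_L\theta$, and $\int_L\m(\alpha)=0$.
\item\label{it:chain} For $\theta$ of either parity, $\oo(d\theta)=\m(\oo(\theta))$.
\item\label{it:cyc} If $\alpha,\alpha'$ are odd and $e$ is even, then $\langle\m\alpha,\alpha'\rangle=\langle\m\alpha',\alpha\rangle$ and $\langle\alpha,e\rangle=-\langle e,\alpha\rangle$.
\item\label{it:div} Suppose $S_L=0$, and $D$ is a closed $2$-form with $i^*D=0$. Inserting $D$ as an interior input multiplies the $T^\beta$ term of the undeformed operation $\q_{k,l}$ by $\int_\beta D$.
\end{enumerate}
\end{lm}

By~\ref{it:unit}, the first component of a tangent vector has zero integral over $L$. The same holds for the first component of a cocycle of $C$.

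\subsection{Geodesic operators}
We use three of the operators of~\cite[Section 3]{ST3}:
\[
\sA_\eta\alpha=\q^{\gamma,b}_{1,1;2_{0,1},1}(\alpha;\eta),\qquad
\sB(\eta,\theta)=\q^{\gamma,b}_{0,2;1_0,2}(\eta,\theta),\qquad
\sX(\theta,\eta,\zeta)=\q^\gamma_{\emptyset,3;\chi_0}(\theta,\eta,\zeta).
\]
The first counts disks in which the output, $\eta$ and $\alpha$ lie in this order on a geodesic. The second does the same for the output, $\eta$ and $\theta$. The third counts spheres whose four distinguished points have cross ratio in $[0,1]$. For even interior inputs, $\sA_\eta$ preserves parity, while $\sB$ and $\sX$ take odd values. Set
\[
\sE(\eta,\theta,\zeta)=\sK(\eta\star\theta,\zeta)-\nu\langle\sB(\eta,\theta),\oo(\zeta)\rangle.
\]

\begin{prop}[\cite{ST3}]
Let $\eta,\theta,\zeta$ be closed even forms on $X$ with zero integral over $L$. Then
\begin{align}
\m\sA_\eta&=\sA_\eta\m,\label{eq:A}\\
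\m\sB(\eta,\theta)&=\sA_\eta\oo(\theta)-\nu\,\oo(\eta\star\theta),\label{eq:B}\\
\sE(\eta,\theta,\zeta)-\sE(\eta,\zeta,\theta)&=\int_L\sX(\theta,\eta,\zeta),\label{eq:D}\\
d\sX(\theta,\eta,\zeta)&=(\theta\star\eta)\star\zeta-\theta\star(\eta\star\zeta),\label{eq:X}\\
\sA_\eta1=-\nu\,\oo(\eta),\qquad\langle\sB(\eta,\theta),1\rangle&=\nu\sK(\eta,\theta),\label{eq:U}\\
\langle\sA_\eta\alpha,\alpha'\rangle&=\langle\alpha,\sA_\eta\alpha'\rangle.\label{eq:S}
\end{align}
\end{prop}

\begin{proof}
All references are to~\cite{ST3}, whose Lemma 3.17 allows deformation by $(\gamma,b)$. Equations \eqref{eq:A}--\eqref{eq:X} are Propositions 3.1, 3.2, 3.4 and 3.5. The terms containing $\q^{\gamma,b}_{0,0}=c\cdot1$ vanish by Lemma 3.13. The first three equations are written out in this specialized form in Section~4.2. The first identity in~\eqref{eq:U} follows from Lemmas 3.10 and 3.12, and the second from Lemma~3.9 and Corollary 3.16. Finally, Lemmas 3.15 and 3.12 give
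\[
\langle\sA_\eta\alpha,\alpha'\rangle=-(-1)^{(|\alpha|+1)(|\alpha'|+1)}\langle\sA_\eta\alpha',\alpha\rangle,
\]
which is~\eqref{eq:S} by the symmetry of the pairing.
\end{proof}

\section{Relative quantum cohomology and open WDVV}

\subsection{The product}
For tangent vectors $\xi=(\eta,\alpha,a)$ and $\xi'=(\eta',\alpha',a')$, define
\begin{equation}\label{eq:prod}
\xi*\xi'=\big(\eta\star\eta',\ \nu\sB(\eta,\eta')+\nu\sA_\eta\alpha'+a'\alpha,\ aa'\big).
\end{equation}

\begin{lm}\label{lm:prod}
The triple $\xi*\xi'$ is a tangent vector.
\end{lm}

\begin{proof}
The form $\eta\star\eta'$ is closed. Apply~\eqref{eq:B}, then~\eqref{eq:tan} for $\xi'$, then \eqref{eq:A} and~\eqref{eq:U}, and lastly~\eqref{eq:tan} for $\xi$. This gives
\begin{align*}
\oo(\eta\star\eta')&=-\nu\,\m\sB(\eta,\eta')-\nu\sA_\eta(\m\alpha'+a'\cdot1)\\
&=-\m\big(\nu\sB(\eta,\eta')+\nu\sA_\eta\alpha'\big)+a'\oo(\eta)\\
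&=-\m\big(\nu\sB(\eta,\eta')+\nu\sA_\eta\alpha'+a'\alpha\big)-aa'\cdot1.\qedhere
\end{align*}
\end{proof}

\subsection{Multiplicativity}
\begin{lm}\label{lm:key}
Let $\zeta,\theta$ be closed even forms with zero integral over $L$, and let $\xi'$ be a tangent vector. Then
\[
\sE(\zeta,\theta,\eta')=\sH_{\xi'}(\zeta\star\theta)+a'\sK(\zeta,\theta)-\nu\langle\sA_\zeta\oo(\theta),\alpha'\rangle.
\]
\end{lm}

\begin{proof}
Write $\sB=\sB(\zeta,\theta)$. By~\eqref{eq:tan}, Lemma~\ref{lm:basic}\ref{it:cyc}, \eqref{eq:U} and~\eqref{eq:B},
\begin{align*}
-\nu\langle\sB,\oo(\eta')\rangle&=\nu\langle\sB,\m\alpha'\rangle+\nu a'\langle\sB,1\rangle
=-\nu\langle\m\sB,\alpha'\rangle+a'\sK(\zeta,\theta)\\
&=\langle\oo(\zeta\star\theta),\alpha'\rangle-\nu\langle\sA_\zeta\oo(\theta),\alpha'\rangle+a'\sK(\zeta,\theta).
\end{align*}
Now add $\sK(\zeta\star\theta,\eta')$.
\end{proof}

\begin{prop}\label{prop:chain}
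For a cocycle $z=(\theta,r)\in C$,
\begin{align}
(\sN_{\xi'}\sN_\xi-\sN_{\xi*\xi'})z&=d_C\big(\sX(\theta,\eta,\eta'),0\big),\label{eq:mult}\\
(\sN_{\xi'}\sN_\xi-\sN_\xi\sN_{\xi'})z&=d_C\big(\sX(\eta,\theta,\eta'),0\big).\label{eq:comm}
\end{align}
\end{prop}

\begin{proof}
Put $G(\xi,\xi')=\sH_{\xi'}(\eta\star\theta)+a'\sH_\xi(\theta)$. By~\eqref{eq:N},
\[
\sN_{\xi'}\sN_\xi z=\big(\eta'\star(\eta\star\theta),\ aa'r-\nu G(\xi,\xi')\big).
\]
Since $\sX$ is odd, $d_C(\sX,0)=(d\sX,-\nu\int_L\sX)$. The first components of both identities therefore follow from~\eqref{eq:X} and the symmetry of $\star$. It remains to prove
\begin{equation}\label{eq:two}
G(\xi,\xi')-\sH_{\xi*\xi'}(\theta)=\int_L\sX(\theta,\eta,\eta'),\qquad
G(\xi,\xi')-G(\xi',\xi)=\int_L\sX(\eta,\theta,\eta').
\end{equation}

Insert~\eqref{eq:prod} into the definition of $\sH$. By Lemma~\ref{lm:basic}\ref{it:cyc} and~\eqref{eq:S},
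\[
\sH_{\xi*\xi'}(\theta)=\sE(\eta,\eta',\theta)+\nu\langle\sA_\eta\oo(\theta),\alpha'\rangle+a'\langle\oo(\theta),\alpha\rangle.
\]
Lemma~\ref{lm:key} with $\zeta=\eta$ gives
\[
G(\xi,\xi')=\sE(\eta,\theta,\eta')+\nu\langle\sA_\eta\oo(\theta),\alpha'\rangle+a'\langle\oo(\theta),\alpha\rangle.
\]
Subtracting and applying~\eqref{eq:D} proves the first equation in~\eqref{eq:two}.

For the second, apply Lemma~\ref{lm:key} to $\sE(\theta,\eta,\eta')$ and substitute $\oo(\eta)=-\m\alpha-a\cdot1$. By~\eqref{eq:U},
\[
\sE(\theta,\eta,\eta')=G(\xi,\xi')+\Big(\nu\langle\sA_\theta\m\alpha,\alpha'\rangle-a\langle\oo(\theta),\alpha'\rangle-a'\langle\oo(\theta),\alpha\rangle\Big).
\]
The expression in parentheses is symmetric in $\xi$ and $\xi'$, because
\[
\langle\sA_\theta\m\alpha,\alpha'\rangle=\langle\m\alpha,\sA_\theta\alpha'\rangle=\langle\m\sA_\theta\alpha',\alpha\rangle=\langle\sA_\theta\m\alpha',\alpha\rangle.
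\]
Hence $G(\xi,\xi')-G(\xi',\xi)=\sE(\theta,\eta,\eta')-\sE(\theta,\eta',\eta)$, and~\eqref{eq:D} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:scalar}]
The theorem is Lemma~\ref{lm:prod} together with Proposition~\ref{prop:chain}. By~\eqref{eq:N}, the operator $\sN_\xi$ covers $\eta\star{}$ and acts on $\ker\pi$ as multiplication by $a$. So $P\sN_{\xi'}\sN_\xi\hat w=\Omega_{\xi'}(\eta\star w)+a'\Omega_\xi(w)$, and the corollary follows from~\eqref{eq:main}.
\end{proof}

\begin{rem}\label{rem:fine}
In the cone of~\cite{ST3}, forms on $X$ have coefficients in a subring $Q_W\subset R$, which matters when $[L]\ne0$. The primitive in~\eqref{eq:comm} involves only sphere operations, so it has coefficients in $Q_W$ whenever its inputs do. Thus the operators $\sN_{\xi_u}=\partial_u\cN$ commute on the cohomology of that cone too. This is the input to the proof of~\cite[Theorem 3]{ST3}.
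\end{rem}

\subsection{The relative quantum product}
\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Let $\mathcal B$ be the $R$-module of operators $\sN_\xi$ on $H^*(C)$. By Lemma~\ref{lm:basic}, the triple $\mathbf1=(1,0,1)$ is a tangent vector and $\sN_{\mathbf1}$ is the identity. By Theorem~\ref{thm:main}, $\mathcal B$ is a graded commutative unital algebra.

Put $e=[(1,0)]$. Since $\sH_\xi(1)=\int_L\alpha$, we have $\sN_\xi e=\phi(\xi)$. Therefore
\[
QH^{\gamma,b}(X,L)=\mathcal Be\simeq\mathcal B/\operatorname{Ann}(e)
\]
is an algebra, and its product is the stated one by~\eqref{eq:main}. The map $\pi$ is multiplicative by~\eqref{eq:prod}.

For invariance, it suffices to show that $\mathcal B$ is invariant. Let $(\tilde\gamma,\tilde b)$ be a pseudo-isotopy from $(\gamma,b)$ to $(\gamma',b')$, as in~\cite[Definition 2.23]{ST3}. Let $\tilde\m,\tilde\oo$ be its deformed operations, with values in forms on $[0,1]\times L$. They satisfy the same structure equations and restrict to $\m,\oo$ under the map $j_0^*$ to $\{0\}\times L$; see~\cite[Section 4]{ST1}.

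Given a tangent vector $\xi$ to $(\gamma,b)$, pull $\eta$ and $\alpha$ back to the products with $[0,1]$. The form $\tilde\oo(\eta)+\tilde\m\alpha+a\cdot1$ is $\tilde\m$-closed and lies in $\ker j_0^*$. Integration along $[0,1]$ contracts $(\ker j_0^*,d)$, and $\tilde\m-d$ raises the filtration by a fixed positive amount. By completeness, $(\ker j_0^*,\tilde\m)$ is acyclic. So we can correct $\alpha$ by an element of $\ker j_0^*$ to obtain $\tilde\alpha$ with $\tilde\oo(\eta)+\tilde\m\tilde\alpha+a\cdot1=0$.

Then $(\tilde\gamma+\tau\eta,\tilde b+\tau\tilde\alpha)$ is a pseudo-isotopy over $R[\tau]/(\tau^2)$. Its other end is a tangent vector $\xi'$ to $(\gamma',b')$. The tensor potentials at the two ends agree on cohomology, and their $\tau$-coefficients give $\sN_\xi=\sN_{\xi'}$. Exchanging the two ends proves the reverse inclusion.
\end{proof}

\section{Existence of bounding chains}

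\subsection{Integrating tangent vectors}
Let $\tau_1,\ldots,\tau_m$ be even variables. Write $R_k=R[[\tau]]/(\tau)^{k+1}$ and $\cE=\sum\tau_j\partial/\partial\tau_j$.

\begin{lm}\label{lm:int}
Suppose that every bounding pair over every $R_k$ is assigned tangent vectors $\Xi_1,\ldots,\Xi_m$ of degrees $2-|\tau_j|$, compatibly with the maps $R_{k+1}\to R_k$. Then every bounding pair over $R$ extends to one over $R[[\tau]]$ with
\begin{equation}\label{eq:flow}
\cE(\gamma,b,-c)=\sum_j\tau_j\,\Xi_j(\gamma,b).
\end{equation}
\end{lm}

\begin{proof}
Suppose a bounding pair satisfying~\eqref{eq:flow} has been found over $R_k$. Because of the factors $\tau_j$, the right side of~\eqref{eq:flow} is defined over $R_{k+1}$. Define the terms of $(\gamma,b,c)$ of order $k+1$ by~\eqref{eq:flow}. The new terms of $\gamma$ are closed. Over $R_{k+1}$, writing $\Xi_j=(\eta_j,\alpha_j,a_j)$,
\[
\cE\big(\q^{\gamma,b}_{0,0}-c\cdot1\big)=\oo(\cE\gamma)+\m(\cE b)-\cE c\cdot1=\sum_j\tau_j\big(\oo(\eta_j)+\m(\alpha_j)+a_j\cdot1\big)=0,
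\]
since each summand in parentheses vanishes over $R_k$. The operator $\cE$ is injective on terms of positive order, so~\eqref{eq:MC} holds over $R_{k+1}$.
\end{proof}

\begin{lm}\label{lm:gauge}
Let $(\gamma,b)$ be a bounding pair over $R$, and let $\theta\in F^+A^*(X;R)$ have degree $1$. Then $\gamma+d\theta$ has a bounding chain $b+\sum_{k\ge1}b_k$, where $b_k$ is homogeneous of degree $k$ in $\theta$.
\end{lm}

\begin{proof}
By Lemma~\ref{lm:basic}\ref{it:chain}, the triple $\Xi=(d\theta,-\oo(\theta),0)$ is tangent to every bounding pair. Lemma~\ref{lm:int} gives a bounding pair $(\gamma+\tau d\theta,\ b+\sum\tau^kb_k)$. By induction $b_k$ is homogeneous of degree $k$ in $\theta$. Hence $\theta\in F^r$ implies $b_k\in F^{kr}$, and we may set $\tau=1$.
\end{proof}

\subsection{Extension along products of divisors}
Assume $S_L=0$, that $H^2(X;\R)$ generates $H^*(X;\R)$, and that it restricts to zero on $L$. Choose closed $2$-forms $D_p$ with $i^*D_p=0$ whose classes span $H^2(X;\R)$. Choose monomials $\Delta_1,\ldots,\Delta_m$ in these classes forming a basis of $H^*(X;\R)$.

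\begin{prop}\label{prop:unfold}
Let $(\gamma_0,b_0)$ be a bounding pair over $R_0=\Lambda$ or $\Lambda[[s]]$. It extends to a bounding pair $(\gamma_1,b_1)$ over $R_0[[y_1,\ldots,y_m]]$ such that $[\gamma_1]=[\gamma_0]+\sum y_j\Delta_j$.
\end{prop}

\begin{proof}
Take variables $\tau_j$ of degree $2-|\Delta_j|$. For $D=D_p$, let $\partial_D$ be the derivation of $R_0[[\tau]]$ that annihilates $s$ and the $\tau_j$ and multiplies $T^\beta$ by $\int_\beta D$. Apply $\partial_D$ to~\eqref{eq:MC}, for a bounding pair over any of the rings $R_0[[\tau]]/(\tau)^{k+1}$. Lemma~\ref{lm:basic}\ref{it:div} shows that
\[
\xi_D=(D+\partial_D\gamma,\ \partial_Db,\ -\partial_Dc)
\]
is a tangent vector. Let $\Xi_j$ be the $*$-product of the $\xi_{D_p}$ corresponding to the monomial $\Delta_j$, in a fixed order and bracketing. The empty product is $\mathbf1$. By Lemma~\ref{lm:prod}, the $\Xi_j$ are tangent vectors, and Lemma~\ref{lm:int} yields a bounding pair $(\gamma_1,b_1)$ over $R_0[[\tau]]$.

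Write $[\gamma_1]=[\gamma_0]+\sum y_j\Delta_j$ with $y_j\in(\tau)$. At $\tau=0$, the first component of $\Xi_j$ represents $\Delta_j$ modulo $F^+$, by Lemma~\ref{lm:basic}\ref{it:sym}. So the Jacobian matrix $(\partial y_j/\partial\tau_k)$ at $\tau=0$ is the identity modulo $F^+R_0$, and is invertible. Thus $R_0[[\tau]]=R_0[[y]]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Assume~\ref{it:one}, and apply Proposition~\ref{prop:unfold} over $\Lambda$. Given a bulk parameter $\gamma$ over $R$, write $[\gamma]-[\gamma_0]=\sum z_j\Delta_j$ with $z_j\in F^+R$. The substitution $y_j=z_j$ produces a bounding pair $(\gamma_2,b_2)$ over $R$ with $[\gamma_2]=[\gamma]$. Applying a fixed linear right inverse of $d$ on exact forms, we get $\gamma-\gamma_2=d\theta$ with $\theta\in F^+$. Lemma~\ref{lm:gauge} gives~\ref{it:all}.

Conversely, assume~\ref{it:all}. Then $\gamma=0$ has a bounding chain over $\Lambda$. For a closed $2$-form $D$, take $R=(\Lambda/F^+\Lambda)[t]/(t^2)$ and $\gamma=tD$. A bounding chain has the form $b=tb'$, and~\eqref{eq:MC} becomes $t\,(db'-i^*D)=c\cdot1$. Its $2$-form component shows that $i^*D$ is exact.

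For the last assertion, let $b_0$ be point-like for $\gamma_0=0$. Let $t$ denote coordinates on $W=\Hh^*(X,L)$, and let $\gamma_W$ be linear in $t$ and represent the tautological class. Repeat the first paragraph with $R_0=\Lambda[[s]]$, $R=R_0[[t]]$ and $\gamma=\gamma_W$. Both $z_j$ and $\theta$ vanish at $t=0$, so the resulting bounding chain satisfies $b|_{t=0}=b_0$. Hence $\int_Lb\equiv s$ modulo $(t)$, and we can use $\int_Lb$ as a new coordinate in place of $s$. This leaves $\gamma_W$ and $b_0$ unchanged and makes $b$ point-like.
\end{proof}

\section{Solution of open WDVV}

We use the notation of Section~\ref{sssec:solve}. Let $K=\Lambda[[s]][\kappa^{-1}]$, which contains $\Lambda[[s]]$. A prime denotes $\partial_s$.

\begin{lm}\label{lm:lin}
The series $E\in K[[t]]$ satisfies $E_{vw}=\cD E_{v\star w}$ for all $v,w\in U$.
\end{lm}

\begin{proof}
We have
\[
E_{vw}=\sum_{l,k\ge0}\frac1{l!}\langle v,w,t^{\otimes l},\bar\psi^k\cD^{k+1}\mathbf g\rangle_X.
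\]
The terms with $k=0$ add up to $\int_X\cD\mathbf g\cup(v\star w)$.

For $k\ge1$, recall that on $\overline{\mathcal M}_{0,l+3}$ the class $\psi_{l+3}$ is the sum of the boundary divisors separating the last point from the first two. On such a divisor, the component carrying the last point has at least one further marked point, and $\psi_{l+3}$ restricts to the $\psi$ class of that component. By the splitting axiom~\cite{KM}, the terms with $k\ge1$ add up to
\[
\sum_{l\ge1}\sum_{k\ge1}\frac1{l!}\langle v\star w,t^{\otimes l},\bar\psi^{k-1}\cD^{k+1}\mathbf g\rangle_X.
\]
By~\ref{A1}, the class $v\star w$ lies in $U\otimes\Lambda[[t]]$. The sum of the two contributions is thus $\cD E_{v\star w}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:solve}]
For $F\in K[[t]]$ and $y\in s+(t)K[[t]]$, define $F(y)$ by Taylor expansion in $y-s$. Since $E$ vanishes at $t=0$, the equation
\begin{equation}\label{eq:y}
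y=s+(\cD E)(y)
\end{equation}
has a unique such solution. Put
\[
\Ot=f(y)+(s-y)f'(y)+E(y).
\]
The derivative of the right side with respect to $y$ is $(s-y)\kappa(y)+E'(y)$, which vanishes by~\eqref{eq:y}. Therefore $\Ot_s=f'(y)$ and $\Ot_v=E_v(y)$. Differentiating~\eqref{eq:y} gives $y_v=y_s\,(\cD E_v)(y)$. With $\kappa$ and all derivatives of $E$ evaluated at $y$, it follows that
\[
\Ot_{ss}=\kappa y_s,\qquad
\Ot_{sv}=\Ot_{ss}\,\cD E_v,\qquad
\Ot_{vw}=E_{vw}+\Ot_{ss}\,\cD E_v\,\cD E_w.
\]
By Lemma~\ref{lm:lin},
\[
\Ot_{ss}\Ot_{vw}-\Ot_{sv}\Ot_{sw}=\Ot_{ss}E_{vw}=\Ot_{ss}\,\cD E_{v\star w}=\Ot_{s,v\star w}.
\]
So $\Ot$ solves~\eqref{eq:wdvv}. It agrees with $\Omega$ modulo $(t)^2$.

Since $\kappa$ is invertible in $K$, equation~\eqref{eq:wdvv} can be solved for $\Omega_{vw}$. For $m\geq0$, it then expresses the terms of order $m+2$ in $t$ through those of order at most $m+1$. Hence $\Ot=\Omega$.

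To expand $\Ot$, replace $E$ by $\lambda E$ and denote the resulting series by $y_\lambda$ and $\Ot_\lambda$. Then $\Ot_0=f$. By stationarity in $y$ and Lagrange's inversion formula,
\[
\partial_\lambda\Ot_\lambda=E(y_\lambda)=E+\sum_{m\ge1}\frac{\lambda^m}{m!}\,\partial_s^{m-1}\big(E'\,(E'/\kappa)^m\big).
\]
Integrating from $\lambda=0$ to $\lambda=1$ gives~\eqref{eq:sol}.
\end{proof}

\begin{rem}\label{rem:sharp}
Let $X$ be a Calabi--Yau threefold and $U=H^{even}(X;\R)$, with $t_0$ the coordinate of the unit. The big quantum product on $U$ preserves cohomological degree. Using this, one checks that $-t_0s+F$ solves both equations of~\cite[Corollary 1.6]{ST3} for every series $F$ in the divisor coordinates. Here $\kappa=0$, and the equations do not constrain $F$.
\end{rem}

\section{Computations for projective space}

Here $\Pi=\Z$, and the monomial $T$ corresponding to the generator has degree $N$. We use the degree, unit, zero and divisor axioms of~\cite[Proposition 4.19]{ST3} and the value $\ogw_{1,2}=2$ of~\cite[Lemma 6.1]{ST3}. As explained in~\cite[Section 6]{ST3}, we have $\int_\beta\Gamma_1=\beta/2$, and the class of a line carries the sign $\varepsilon$. So at $t=0$, with $h$ the hyperplane class,
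\[
h\star h^j=h^{j+1}\quad(j<n),\qquad h\star h^n=\varepsilon T^2.
\]

\begin{proof}[Proof of Theorem~\ref{thm:cpn}]
Put $g_j=\Omega_{\Gamma_j}(s,0)$ for $0\le j\le n$, and $g_N=\varepsilon T^2g_0$. The unit axiom gives $g_0=-s$. Give $s$ degree $2-N$. By the degree axiom, $f$ is homogeneous of degree $4-N$, and $g_j$ is homogeneous of degree $2-N+2j$. Since $N\ge4$, the degree and zero axioms give $f=Ts^2+O(s^3)$. Thus
\[
c=f'=2Ts+O(s^2)
\]
has degree $2$ and can serve as a coordinate in place of $s$ over $\R[T^{\pm1}]$. In this coordinate $\cD=\partial_c$. In particular $\kappa\ne0$, so Theorem~\ref{thm:solve} applies.

Let $\delta$ be the operator $\frac12T\partial_T$ at fixed $s$. The same operator at fixed $c$ is $\vartheta=\delta-(\delta c)\cD$. By the divisor axiom, differentiating $\Omega$ along $\Gamma_1$ is the same as applying $\delta$. Equation~\eqref{eq:wdvv} at $t=0$ with $v=h$ and $w=h^j$ therefore reads $\kappa\,\delta g_j=(\delta c)\,g_j'+g_{j+1}'$. After division by $\kappa$, it becomes linear:
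\begin{equation}\label{eq:qde}
\vartheta g_j=\partial_cg_{j+1},\qquad0\le j\le n.
\end{equation}

By homogeneity,
\[
g_j=\sum_{m}p_{j,m}\,T^m\frac{c^{\,k(j,m)}}{k(j,m)!},\qquad k(j,m)=j+1-\frac{N(m+1)}2,
\]
where the sum is over the integers $m$ with $k(j,m)\ge0$. Equation~\eqref{eq:qde} and the definition of $g_N$ say that
\begin{equation}\label{eq:rec}
p_{j+1,m}=\frac m2\,p_{j,m}\quad\text{if }0\le j\le n\text{ and }k(j,m)\ge0,\qquad
p_{N,m}=\varepsilon p_{0,m-2}.
\end{equation}
We now determine the coefficients for $j\le n$.

For $m\le-1$, relation~\eqref{eq:rec} applies to all $j$. It gives $p_{j,m}=(m/2)^jp_{0,m}$ and $p_{0,m-2}=\varepsilon(m/2)^Np_{0,m}$. Since $g_0=-s$, we have $p_{0,-1}=-\frac12$. Hence
\[
p_{j,-2d-1}=-\frac12\,\varepsilon^d\left(\frac{(2d-1)!!}{2^d}\right)^{N}\left(-\frac{2d+1}2\right)^j,\qquad k(j,-2d-1)=Nd+j+1.
\]

For $m=0$, the coefficient $p_{j,0}$ occurs only when $j\ge N/2-1$. The first of these is $\ogw_{0,0}(\Gamma_{N/2-1})$, which vanishes by the zero axiom. The others, including $p_{N,0}=\varepsilon p_{0,-2}$, vanish by~\eqref{eq:rec}. It follows that $p_{j,m}=0$ for all even $m\le0$.

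For $m\ge1$, only $p_{n,1}$ occurs, and $k(n,1)=0$. By~\eqref{eq:rec}, $p_{n,1}=2\varepsilon p_{0,-1}=-\varepsilon$.

Setting $T=1$ and $c=2x$, we obtain $g_j=(-1)^{j+1}\sigma_j(x)-\varepsilon\delta_{jn}$. The case $j=0$ is $s=\sigma_0(x)$. So $x=x(s)$ and $f'=2x(s)$, which proves both formulas.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cpn}]
Lagrange's formula gives
\[
x(s)=s+\sum_{m\ge1}\frac{(-1)^m}{m!}\,\partial_s^{m-1}\big(\sigma_0(s)-s\big)^m.
\]
Only the powers $s^{Nd+1}$ occur, and extracting their coefficients gives~\eqref{eq:closed}. We saw above that $f(0)=0$. So a non-zero invariant has $k=Nd+2$, and the degree axiom gives $\beta=(n-1)d+1$. For $d=0$ the invariant is $2$.

Let $d\geq1$. It remains to show that the sum over $m$ in~\eqref{eq:closed} is an odd integer. Up to sign, its $m$-th term counts the partitions of a set of $Nd+m$ elements into $m$ blocks of sizes $Nd_p+1$, each with the odd weight $\prod((2d_p-1)!!)^N$. The term $m=1$ is odd. For $m\ge2$, the number of partitions with $m_a$ blocks of size $a$ is
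\[
\frac{(Nd+m)!}{\prod_a(am_a)!}\;\prod_a\prod_{r=1}^{m_a}\binom{ra-1}{a-1}.
\]
Every size $a$ that occurs is odd and at least $3$. If some $m_a\ge2$, the factor $\binom{2a-1}{a-1}$ is even by Kummer's theorem, because $a$ and $a-1$ have the same leading binary digit. Otherwise the multinomial coefficient has two odd entries, and it is even by the same theorem. So all terms with $m\ge2$ are even.
\end{proof}

\end{document}
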